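# Optimal bounds for completeness, and the complexity of intuitionistic inquisitive logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciardelli, Iemhoff and Yang proved that intuitionistic inquisitive logic InqI is complete and decidable. We give the optimal quantitative form of their theorem. A formula of length n has a proof or a countermodel whose size is at most a tower of exponentials of height O(n). Linear height is necessary for countermodels, for normal forms, and for proofs in every proof system. Validity is TOWER(poly)-complete, even without standard disjunction, and also with only two atoms. We determine the exact complexity at every finite Kripke depth as well.

## 1. Introduction

### The logic

Formulas are built from atoms and ⊥ by ∧, →, standard disjunction ⊗ (written ∨ in [4]) and inquisitive disjunction ⩔. A formula is *standard* if it contains no ⩔. It is *positive* if it is built from atoms by ∧, → and ⩔ alone. Length is the number of symbols, each atom counting as one. Implication binds most weakly.

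Models are intuitionistic Kripke models. By [4, §3.5] we may take *teams* to be upward closed sets of worlds. Write ↑X for the team generated by X. Support is defined as follows.

- t ⊨ p iff p is true throughout t, and t ⊨ ⊥ iff t = ∅.
- t ⊨ φ∧ψ iff t supports both, and t ⊨ φ⩔ψ iff t supports at least one.
- t ⊨ φ⊗ψ iff t = t′∪t″ for some teams t′ ⊨ φ and t″ ⊨ ψ.
- t ⊨ φ→ψ iff every team s ⊆ t that supports φ supports ψ.

Support is *persistent*: it passes to subteams. A standard formula is supported by t iff it is true, in the usual Kripke sense, at each world of t. InqI is the set of formulas supported by all teams.

The *depth* of a model is the greatest number of worlds in a chain. Depth 1 gives classical inquisitive logic InqB, or InqB⊗ when ⊗ is allowed.

### Previous results

Ciardelli, Iemhoff and Yang [4] proved a normal form theorem, strong completeness of a natural deduction system, the finite model property and decidability. Completeness over other intermediate logics is due to Punčochář [12] and Quadrellaro [13]. Müller [11] gave labelled sequent calculi for InqI, and [2] gives terminating calculi for the classical systems.

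The normal form yields only a non-elementary algorithm. The best lower bounds I know of are inherited from other logics:

- The ⊗-free fragment is PSPACE-hard, by Statman's theorem on intuitionistic implication [15].
- InqB⊗ is coNEXPTIME^NP-hard, by Hannula's theorem on entailment in propositional dependence logic [7]. So is InqI, since one can assume p⊗¬p for each atom.

Grilletti and Ciardelli [6] proved that model checking for InqB is PSPACE-complete. Higher lower bounds are known for team logics with *Boolean negation* [8, 10], a connective that persistence excludes here. The recent undecidability of Medvedev's logic (see [1]) concerns validity under all substitutions, which is a different problem.

### New results

Put exp₀(n) = n, exp_{k+1}(n) = 2^{exp_k(n)} and tow(k) = exp_{⌊k⌋}(1). A *proof system* is a polynomial-time relation "π is a proof of φ" under which only valid formulas have proofs.

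**Theorem 1 (completeness with optimal bounds).** There are absolute constants C, c > 0 such that the following hold.

(a) Every formula of length n has either a derivation of size at most tow(Cn) in the system of [4], or a countermodel with at most tow(Cn) worlds. Its normal form has length at most tow(Cn).

(b) For every proof system and all sufficiently large n, some valid positive formula of length at most n has no proof of size at most tow(cn).

(c) For all sufficiently large n, some invalid positive formula of length at most n has no countermodel with at most tow(cn) worlds.

(d) For all sufficiently large n, some positive formula of length at most n is not equivalent to any ⩔-disjunction of at most tow(cn) standard formulas.

Let k-NEXPTIME be nondeterministic time exp_k(n^{O(1)}). Let A_k be alternating time exp_k(n^{O(1)}) with polynomially many alternations. Let TOWER(poly) be deterministic time tow(n^{O(1)}).

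**Theorem 2.** Under polynomial-time many-one reductions, validity is complete for the following classes.

| Models | ⊗-free formulas | All formulas |
|---|---|---|
| depth 1 | PSPACE | A₁ |
| depth ≤ d, for fixed d ≥ 2 | co-(d−1)-NEXPTIME | A_d |
| all | TOWER(poly) | TOWER(poly) |

**Theorem 3.** With two atoms, InqI is still TOWER(poly)-complete. With one atom it is in P.

In particular, no translation computable in elementary time embeds InqI into intuitionistic logic or into InqB⊗.

Theorem 1(a) comes from counting in the proof of [4], and the PSPACE entry follows easily from [6]. The main contribution is the matching lower bounds.

The recursive comparison of nested sets is a classical source of non-elementary bounds [5], used in team semantics by Lück [10]. Our task is to carry it out without Boolean negation or modalities, and in linear length. The use of implication as a relative negation is related to the reduction in [6].

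## 2. Upper bounds

### Proof of Theorem 1(a)

The normal form N(φ) of [4, §4.2] is the ⩔-disjunction of a set R(φ) of standard formulas. For an atom or ⊥, this set consists of the formula itself. For ⩔ one takes the union, and for ∧ and ⊗ all pairwise combinations. Finally,

R(ψ→χ) = { ⋀_{α∈R(ψ)} (α→f(α)) : f a function from R(ψ) to R(χ) }.

Suppose N(ψ) and N(χ) have length at most s ≥ 2, and let ∘ be a connective. Then N(ψ∘χ) has at most s^s disjuncts, each of length O(s²).

The equivalence of N(ψ)∘N(χ) with N(ψ∘χ) is derived in [4, §§4.2, 4.4] by distributivity, the rules for ⩔, and the split rule. The split rule infers (α→θ)⩔(α→η) from α→θ⩔η for standard α. Each direction is a case distinction over choices of disjuncts, of size 2^{O(s²)}. Replacing ψ and χ by their normal forms uses the inductively obtained derivations a bounded number of times. Hence N(φ), and the derivations of φ ⊣⊢ N(φ), have size tow(O(n)).

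If some α ∈ R(φ) is intuitionistically valid, cut-free proof search gives it a derivation of size elementary in |α|. From this we derive N(φ), and then φ. Otherwise each α ∈ R(φ) has a countermodel with at most 2^{|α|} worlds, by filtration. The disjoint union of these refutes N(φ), and hence φ. ∎

This also decides validity in time tow(O(n)), which gives the upper bounds in the last row of Theorem 2.

### Bounded depth

Fix d and a formula φ of length n. Let U₀ be empty. To obtain U_{i+1}, add to U_i a world (λ,S,i+1) for each team S of U_i and each set λ of atoms of φ true throughout S. Its true atoms are λ, and its set of proper successors is S. Then U_i has depth at most i, and |U_i| ≤ exp_i(O(n)) for fixed i.

For any model of depth at most d, define recursively

f(w) = (the atoms of φ true at w, f[↑w∖{w}], the depth of ↑w).

Then f maps into U_d, and f[↑w] = ↑f(w). So images of teams are teams, and each team s ⊆ f[t] is the image of the team t∩f⁻¹[s]. Both operations preserve unions. Induction gives t ⊨ φ iff f[t] ⊨ φ.

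Thus φ is valid at depth at most d iff U_d ⊨ φ. An alternating machine evaluates this by storing teams as bit strings, with O(1) alternations per connective. This gives the bound A_d.

Now let φ be ⊗-free. We use the familiar *coherence* property: a team refuting a ⊗-free formula ψ has a subteam refuting ψ that is generated by at most |ψ| worlds. This follows by induction. For ⩔, take the union of two witnesses. For θ→η, take a subteam that supports θ and refutes η, shrink it to a witness for η, and use persistence.

So φ is invalid iff it fails at a team T of U_d with at most n generators. Such a team has at most n+|U_{d−1}| worlds. By coherence and persistence, the clause for → need only range over subteams with at most n generators.

For d ≥ 2, guess T and tabulate support on these subteams. This takes time (|T|+2)^{O(n)} ≤ exp_{d−1}(n^{O(1)}). For d = 1 we have |T| ≤ n, and polynomial space suffices. All upper bounds in Theorem 2 follow.

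From now on all models are finite. By this section, that changes none of the validity problems.

## 3. Comparing nested sets

### Values

Fix m ≥ 0. A *label* is a subset of {1,…,m}. Put

D₀ = ∅, D_{j+1} = {labels} × 𝒫(D_j).

Then D_j ⊆ D_{j+1}. For a = (λ,S), call the elements e of S the *members* of a, and write e ε a.

For h ≥ 1, the structure 𝔇_{m,h} has universe D_h, the relation ε, and the following unary predicates:

- bit_ℓ(a): the label of a contains ℓ;
- low(a): a ∈ D_{h−1}.

For m = 0, (D_h, ε) is a copy of the level (V_h, ∈) of the cumulative hierarchy, which has tow(h−1) elements.

### Registers

A *register* x of height H consists of atoms x_*, x₁, …, x_H. The atoms x₁, …, x_H are its *slots*. Different registers have different atoms. We also use shared atoms p_{j,ℓ}. Let ⊤ be p→p for some atom p, and let x₀ stand for ⊤.

An *x_j-node* is a world that is maximal among the worlds where x_j is false. There are no x₀-nodes. The *children* of an x_j-node w are the x_{j−1}-nodes in ↑w. Its *value*, as an x_j-node, is

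( {ℓ : p_{j,ℓ} is false at w}, {values of the children of w} ) ∈ D_j.

For a slot u, let t[u] be the set of values of the u-nodes in t. Then t ⊨ u iff t[u] = ∅. For a set Z of slots, put t[Z] = ⋃_{u∈Z} t[u].

**Lemma 4.** t ⊨ φ → u₁⩔…⩔u_r iff ↑{w₁,…,w_r} ⊭ φ for every choice of u_i-nodes w_i ∈ t.

*Proof.* Each such generated team is a subteam of t that refutes all the u_i. Conversely, a subteam refuting all the u_i contains such nodes. If it supports φ, so does the team they generate. ∎

A u-node w is the only u-node in ↑w. Applying Lemma 4 twice therefore gives

(1) t ⊨ (φ→u)→u iff ↑w ⊨ φ for every u-node w ∈ t.

Given finitely many registers, let **Sep** be the conjunction of all the formulas

x_* → x_j and (x_* → y_j) → y_j, for x ≠ y.

Call a model *separated* if Sep is true everywhere in it. In such a model, (1) shows that a node of register y makes all slots of every other register x true. So it sees no node of x. Consequently:

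(2) Let t be generated by nodes of distinct registers, among them an x_j-node w. Then w is the only x_j-node in t, and the x_{j−1}-nodes in t are exactly the children of w.

### The full model

The *full model* has a world (x,j,a) for each slot x_j and each a ∈ D_j. Its order is generated by (x,j+1,a) < (x,j,e) for e ε a. Its valuation is as follows.

- x_* is false exactly at the worlds with first coordinate x.
- x_j is false exactly at the worlds that are ≤ some (x,j,a).
- p_{j,ℓ} is false exactly at the worlds that are ≤ some (x,j,a) with ℓ in the label of a.

The x_j-nodes are precisely the worlds (x,j,a). By induction on j, the value of (x,j,a) is a. The model is separated, by (1).

### Tests

For different registers x, y and i, j ≥ 1, define the following positive formulas.

- B_ℓ(x_i) = p_{i,ℓ} → x_i, and B′_ℓ(x_i) = B_ℓ(x_i) → x_i.
- Q_ℓ(Z) = (⋀_{u∈Z} B_ℓ(u)) ⩔ (⋀_{u∈Z} B′_ℓ(u)).
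- Low(x₁) = x₁, and Low(x_{i+1}) = (Low(x_i) → x_{i+1}) → x_{i+1}.

The central definition is that of Δ. Put Δ(x_i,y_j) = ⊤ if i = 0 or j = 0. Otherwise put

Δ(x_i,y_j) = Θ → x_i⩔y_j,

where

Θ = ⋀_ℓ Q_ℓ({x_i,y_j}) ∧ [ Δ(x_{i−1},y_{j−1}) → (x_{i−1}⩔y_j) ∧ (x_i⩔y_{j−1}) ].

Finally, put

- In(x_i,y_j) = Δ(x_i,y_{j−1}) → x_i⩔y_j,
- Out(x_i,y_j) = In(x_i,y_j) → x_i⩔y_j.

Each recursion makes only one recursive call. So Low, Δ, In and Out have length O((m+1)H) on registers of height at most H.

**Lemma 5.** In a separated model, a team t supports

1. B_ℓ(u) iff every value in t[u] has ℓ in its label, and B′_ℓ(u) iff none has;
2. Q_ℓ(Z) iff all values in t[Z] agree on bit ℓ;
3. Low(x_i) iff t[x_i] ⊆ D_{i−1};
4. Δ(x_i,y_j) iff t[x_i] ∩ t[y_j] = ∅;
5. In(x_i,y_j) iff e ε a for all pairs e ∈ t[x_i], a ∈ t[y_j], and Out(x_i,y_j) iff e ε a for no such pair.

*Proof.* Item 1 follows from Lemma 4 and (1), and it implies item 2. Item 3 follows by induction from (1), because for i ≥ 1 a value lies in D_i iff all its members lie in D_{i−1}.

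We prove item 4 by induction on min(i,j). The case 0 is trivial. Let w be an x_i-node with value (λ,S), let w′ be a y_j-node with value (λ′,S′), and put s = ↑{w,w′}. By Lemma 4, it suffices to show that s ⊨ Θ iff the two values are equal.

By (2), s supports all the Q_ℓ iff λ = λ′. By Lemma 4 and (2), s supports

Δ(x_{i−1},y_{j−1}) → x_{i−1}⩔y_j

iff ↑{v,w′} ⊭ Δ(x_{i−1},y_{j−1}) for every child v of w. By the induction hypothesis and (2), this says that the value of each child v belongs to S′. In other words, S ⊆ S′. Symmetrically, the other conjunct of the consequent gives S′ ⊆ S. This proves item 4.

For item 5, let w and w′ be as above. By item 4 and (2), ↑{w,w′} ⊭ Δ(x_i,y_{j−1}) iff the value of w belongs to S′. Lemma 4 gives the claim for In, and a second application gives the claim for Out. ∎

## 4. Simulating negation and quantifiers

Consider classical formulas built with ¬, ∧ and ∃, in which no variable is quantified again within its own scope. Each variable x has its own, possibly empty, range A_x. An *X-assignment* gives each variable in the set X a value in its range.

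Suppose we have formulas E_X and a notion of a team *representing* an assignment. Assume the following whenever t represents an X-assignment g, and Y is X or X∪{x}.

- **(R1)** t ⊭ E_X.
- **(R2)** Every Y-assignment extending g is represented by a subteam of t.
- **(R3)** Every subteam of t that refutes E_Y includes a team representing a Y-assignment that extends g.

Say that φ *expresses* a property of X-assignments if, whenever t represents an X-assignment g, we have t ⊨ φ iff g has the property.

Suppose each atomic occurrence θ is expressed by a formula θ^X, where X is the set of variables quantified above that occurrence. Define

- (θ∧η)^X = θ^X ∧ η^X,
- (¬θ)^X = θ^X → E_X,
- (∃xθ)^X = (θ^{X∪{x}} → E_{X∪{x}}) → E_X.

**Lemma 6.** θ^X expresses θ.

*Proof.* Let φ express a property of Y-assignments, and let t represent an X-assignment g. We claim that t ⊨ φ→E_Y iff no extension of g to Y has the property.

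If some extension has it, (R2) and (R1) give a subteam that supports φ and refutes E_Y. Conversely, given such a subteam, (R3) and persistence give an extension with the property.

For Y = X, the claim says that "→ E_X" acts as negation. For Y = X∪{x}, it says that "→ E_Y" acts as ¬∃x. The lemma follows by induction. ∎

## 5. Reduction to positive formulas

**Proposition 7.** Given m ≥ 0 and h ≥ 1 in unary, and an existential monadic second-order sentence σ, one can compute in polynomial time a positive formula F such that:

1. if 𝔇_{m,h} ⊭ σ, then F is valid;
2. if 𝔇_{m,h} ⊨ σ, then F has a countermodel of depth at most h+1;
3. every countermodel of F has at least |D_h| worlds.

For fixed σ and m = 0, the length of F is O(h).

*Proof.* Using extra variables, we may assume that no atomic formula of σ repeats a variable.

**Step 1: forcing full ranges.** Write σ = ∃U₁…∃U_r σ₀ with σ₀ first-order. For each set variable U, introduce a new individual variable Û and replace x ∈ U by ∃Û (x = Û). The range of Û will play the role of U. Call the resulting sentence σ₁.

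Let 𝒱 consist of the individual variables of σ₀ and four new variables a, b, e, z. We allow one extra atomic formula, "a ⊆ A_b", meaning that all members of a lie in the range of b. Let Full be the conjunction of:

- (F1) ∀x∃y (x = y), for all distinct x, y ∈ 𝒱;
- (F2) ∀a (a ⊆ A_b);
- (F3) ∃a∀z ¬(z ε a);
- (F4) for each ℓ: ∀a∃b (the labels of a and b differ exactly at ℓ, and ∀z ¬(z ε b));
- (F5) ∀a∀e (low(e) → ∃b (a and b have the same label, and ∀z (z ε b ↔ z ε a ∨ z = e))).

For ranges contained in D_h, Full holds iff A_x = D_h for all x ∈ 𝒱. The "if" direction is clear.

Conversely, (F1) says that these ranges are a single set A. By (F2), A contains the members of its elements, so the quantifiers ∀z above see all relevant members. By (F3) and (F4), A contains every (λ,∅). If D_j ⊆ A and j < h, then (F5) lets us add members from D_j one at a time, which gives D_{j+1} ⊆ A. Hence A = D_h.

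Put τ = Full ∧ σ₁. Then 𝔇_{m,h} ⊨ σ iff τ holds for some choice of ranges contained in D_h.

**Step 2: translating τ.** Give each variable of τ a register of height h+1. Let E_X be the ⩔-disjunction of the slots x_h for x ∈ X and the slots x_{h+1} for x ∉ X.

In a separated model, suppose we have fixed an x_{h+1}-node r_x for every variable x. Let A_x be the set of members of its value. Say that t represents an X-assignment g if t is generated by worlds w_x, one for each variable, where

- w_x = r_x for x ∉ X;
- w_x is a child of r_x with value g(x) for x ∈ X.

(R1) is immediate. For (R2), replace r_x by a suitable child.

For (R3), a subteam refuting E_Y contains a node for each slot in E_Y. By (2), these nodes are the old generators, except that for x ∈ Y∖X the node is some child of r_x. They generate the required team.

By Lemmas 4 and 5, the atomic formulas are expressed as follows.

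| Atomic formula | Translation |
|---|---|
| x = y | Δ(x_h,y_h) → x_h⩔y_h |
| x ε y | In(x_h,y_h) |
| bit_ℓ(x) | B_ℓ(x_h) |
| low(x) | Low(x_h) |
| a ⊆ A_b | In(a_{h−1},b_{h+1}), or ⊤ if h = 1 |

The last line uses the fact that b is not quantified in (F2). Define

F = Sep ∧ τ^∅ → E_∅.

The claims about length and running time follow from the lengths of the tests.

Suppose F has a countermodel. Then some team s supports Sep ∧ τ^∅ and refutes E_∅. Restrict the model to s, so that it is separated, and choose nodes r_x in s. They generate a team that represents the empty assignment and, by persistence, supports τ^∅. By Lemma 6, τ holds for the resulting ranges. Hence 𝔇_{m,h} ⊨ σ. Moreover, the model has a_h-nodes of all |D_h| values. This proves items 1 and 3.

If 𝔇_{m,h} ⊨ σ, choose ranges satisfying τ. In the full model, take r_x = (x,h+1,(∅,A_x)). By Lemma 6, the team generated by these nodes refutes F. This proves item 2. ∎

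## 6. Lower bounds without ⊗

### Proof of Theorem 1(b)–(d)

Take m = 0 throughout.

**(c)** Apply Proposition 7 to a fixed logically true sentence. The resulting formula is invalid and has length O(h). Its countermodels have at least tow(h−1) worlds.

**(d)** Consider Δ(x_h,y_h), which has length O(h), in the full model. For A ⊆ D_h, let t_A be generated by the x_h-nodes with values in A and the y_h-nodes with values outside A. By Lemma 5, each t_A supports Δ(x_h,y_h), but t_A∪t_{A′} does not when A ≠ A′.

Support for a standard formula is closed under unions. So no standard disjunct can serve two different sets A, and at least 2^{|D_h|} = tow(h) disjuncts are needed.

**(b)** Fix a standard enumeration (M_i) of deterministic Turing machines. Let ν(k) be the exponent of 2 in k, and put

K = {k ≥ 1 : M_{ν(k)} accepts 1^k within tow(k) steps}.

Membership of a number N in {tow(k) : k ∈ K} is decidable in time polynomial in N. By the Jones–Selman theorem [9], every such set is the set of sizes of the finite models of a relational first-order sentence. Fix such a sentence ρ, and let r ≥ 1 bound its arities.

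Inside V_{k+2r}, the set V_{k+1} is definable uniformly in k, since ⋃V_{j+1} = V_j. Every relation of arity at most r on V_{k+1}, coded by Kuratowski pairs, is an element of V_{k+2r}. So a single first-order sentence says, in each V_{k+2r}, that ρ has a model with universe V_{k+1}.

Proposition 7 now gives positive formulas F_k, computable in time polynomial in k, such that

|F_k| ≤ c′k, and F_k is valid iff k ∉ K.

Here c′ is an absolute constant.

Given a proof system, let M_i be the machine that, on input 1^k, searches all strings in order of length and accepts when it finds a proof of F_k. Let ν(k) = i. If k ∈ K, then F_k has a proof, so it is valid, and so k ∉ K. Therefore k ∉ K. Thus F_k is valid, and the search does not succeed within tow(k) steps.

All strings of length at most tow(k−2) are examined within tow(k−1)^{O(1)} steps, which is less than tow(k) for large k. So F_k has no proof of size at most tow(k−2).

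The numbers k with ν(k) = i form an arithmetic progression. For all large n, one of them lies between n/(2c′)+2 and n/c′. This proves (b) for any c ≤ 1/(2c′). ∎

### Hard problems about 𝔇_{m,h}

In the next lemma m ≥ 1 is part of the input, in unary.

**Lemma 8.** Deciding whether 𝔇_{m,h} ⊨ σ is

1. A_h-hard, for fixed h and monadic second-order σ;
2. TOWER(poly)-hard, for h given in unary and first-order σ;
3. h-NEXPTIME-hard, for fixed h and existential monadic second-order σ.

*Proof.* Modal team logic extends ordinary modal formulas by Boolean negation, ∧, splitting disjunction, □ and ◇, evaluated on arbitrary sets of worlds. Lück [10] proves the following.

- Its satisfiability problem is TOWER(poly)-complete, and A_{k+1}-complete for modal depth at most k.
- Let T be a set of worlds realizing all k-bisimulation types over the relevant atoms. A formula of modal depth at most k is satisfiable iff some subset of T satisfies it.

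View D_{k+1} as a Kripke structure, with labels as valuations and members as successors. It realizes every k-bisimulation type over m atoms. Indeed, a world w is k-bisimilar to tp_k(w), where

tp₀(w) = (label of w, ∅),

tp_{k+1}(w) = (label of w, {tp_k(v) : v is a successor of w}).

The team clauses only quantify over worlds and sets of worlds. So they transcribe in polynomial time into monadic second-order logic, without using low. This proves item 1.

A monadic sentence about 𝔇_{m,h} that does not use low becomes a first-order sentence about 𝔇_{m,h+1}: restrict the individual variables to low, and read x ∈ U as x ε U. This proves item 2.

For item 3, let m = 2k. We define an N×N grid with N ≥ exp_h(k). If h = 1, read the two halves of a label as binary coordinates.

If h ≥ 2, first define linear orders <_j on D_j recursively. Compare labels lexicographically. For equal labels, put a <_j b iff some member of b that is not a member of a exceeds, under <_{j−1}, every member of a that is not a member of b.

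Bit 1 divides D_{h−1} into two ordered halves, each of size at least exp_{h−1}(k). An element of D_h with empty label amounts to a subset of each half, and hence to a pair of binary numbers.

In both cases zero, equality and successor on coordinates have first-order definitions of polynomial length. The usual computation tableau, with one set variable per cell content, then expresses that a given nondeterministic machine accepts a given input in fewer than N steps. ∎

### The ⊗-free column of Theorem 2

Proposition 7 and Lemma 8(2) give TOWER(poly)-hardness for positive formulas, since this class is closed under complement. That settles both entries of the last row. Proposition 7 and Lemma 8(3), with h = d−1, give the ⊗-free entry for d ≥ 2.

For depth 1, use the PSPACE-hardness of model checking for InqB [6]. Let χ_w be the conjunction of the literals true at w, over the atoms of φ. At depth 1, support depends only on the valuations occurring in a team. So t ⊨ φ iff (¬⋀_{w∈t} ¬χ_w) → φ is valid at depth 1. ∎

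## 7. Bounded depth with ⊗

Fix d ≥ 1. Given m ≥ 1 and a monadic second-order sentence σ, we construct in polynomial time a formula that has a countermodel of depth at most d iff 𝔇_{m,d} ⊨ σ. Since A_d is closed under complement, Lemma 8(1) then completes the proof of Theorem 2.

There is now no room for the nodes r_x below the values in D_d. Instead, we use ⊗ to detect a missing value.

### Profiles

Take the following registers:

- one register x of height d for each individual variable;
- two registers U⁺, U⁻ of height d for each set variable;
- two auxiliary registers y^j, z^j of height j, for each 1 ≤ j < d.

In this section the name of a register also denotes its *top* (highest) slot.

With fresh atoms c_i, put β₀ = ⊥ and β_i = c_i ⊗ (c_i→β_{i−1}). If β_i fails at w, then ↑w has depth at least i+1. Let **Top** be the conjunction of β_{d−1}→u over all top slots u.

Call a separated model of depth at most d *tidy* if Top is true everywhere in it. In a tidy model the nodes of top slots are minimal worlds, and nodes of different top slots are distinct. Deleting any of them from a team leaves a team.

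The *profile* of t is the map P(u) = t[u] on top slots. Put P(Z) = ⋃_{u∈Z} P(u). A top slot u of height j is *full* if P(u) = D_j.

By deleting nodes, every componentwise smaller profile is realized by a subteam of t. Likewise, every decomposition P = P′∪P″ is realized by a decomposition t = t′∪t″.

Consider formulas built from top slots and the tests of Lemma 5 on top slots. By induction, their support in tidy models depends only on the profile. Moreover, the clauses for → and ⊗ may be read with inclusion and union of profiles. We use this reading below.

There is a tidy model in which every top slot is full. Start with the full model, and add a chain s_{d−1} < … < s₁ above all nodes of top slots. Make all old atoms true on this chain, and make c_i true exactly at s₁, …, s_i. Nodes and values are unchanged, and every node of a top slot refutes β_{d−1}.

### Detecting a missing value

Let Z be a set of one or two top slots of height j. Put

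G₁(Z) = Q₁(Z) ⊗ … ⊗ Q_m(Z).

This device comes from propositional team logic (cf. [8]). We have P ⊨ G₁(Z) iff some label does not occur in P(Z). Indeed, if λ is absent, put each value into a part ℓ such that its label differs from λ at ℓ. Conversely, if bit ℓ is constant on part ℓ, then a label disagreeing with each of these constants is absent.

Let Aux_j be the set of auxiliary top slots of height less than j. For j ≥ 2, write y = y^{j−1} and z = z^{j−1}, and put G_j(Z) = Γ₁⊗Γ₂⊗Γ₃, where

- Γ₁ = G₁(Z) ∧ ⋀Aux_j,
- Γ₂ = Δ(y,z) ∧ ⋀Z ∧ ⋀Aux_{j−1},
- Γ₃ = ⋀_{u∈Z} [ In(y,u) ∧ Out(z,u) → u ⩔ G_{j−1}({y,z}) ].

Since d is fixed, these formulas have polynomial length.

**Lemma 9.** Let the slots in Z have height j.

(i) If P(Z) ≠ D_j, then P ⊨ G_j(Z).

(ii) If P(Z) = D_j and all slots in Aux_j are full, then P ⊭ G_j(Z).

*Proof.* We use induction on j. The case j = 1 was shown above, so let j ≥ 2.

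(i) Let (λ,S) ∈ D_j∖P(Z). Split P into three parts:

- P₁ consists of the values at Z whose label is not λ;
- P₂ consists of P(y)∖S at y and P(z)∩S at z;
- P₃ consists of everything else.

Then P₁ ⊨ Γ₁ and P₂ ⊨ Γ₂.

Let u ∈ Z, and let P′ ⊆ P₃ support In(y,u) ∧ Out(z,u) and refute u. Choose a value in P′(u). It has the form (λ,S′) with S′ ≠ S. Then P′(y) ⊆ S∩S′, while P′(z) is disjoint from S∪S′. So any element of the symmetric difference of S and S′ is missing from P′({y,z}). By induction, P′ ⊨ G_{j−1}({y,z}). Hence P₃ ⊨ Γ₃.

(ii) Suppose P = P₁∪P₂∪P₃ with P_i ⊨ Γ_i. Choose a label λ absent from P₁(Z), and put S = D_{j−1}∖P₂(y).

The slots y and z are full in P and empty in P₁, and P₂(y)∩P₂(z) = ∅. It follows that

S ⊆ P₃(y) and D_{j−1}∖S ⊆ P₃(z).

Since P₂(Z) = ∅, we have (λ,S) ∈ P₃(u) for some u ∈ Z. The slots in Aux_{j−1} are empty in P₁ and P₂, so they are full in P₃.

Shrink P₃ to P′ by setting P′(u) = {(λ,S)}, P′(y) = S and P′(z) = D_{j−1}∖S. Then P′ supports In(y,u) ∧ Out(z,u) and refutes u. By induction it also refutes G_{j−1}({y,z}). This contradicts P₃ ⊨ Γ₃. ∎

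### The reduction

Individual variables range over D_d, and set variables over 𝒫(D_d). For an X-assignment g, define a profile P_g as follows:

- P_g(x) = {g(x)} for individual variables x ∈ X;
- P_g(U⁺) = g(U) and P_g(U⁻) = D_d∖g(U) for set variables U ∈ X;
- all remaining top slots, including the auxiliary ones, are full.

A team represents g if its profile is P_g. Let E_X be the ⩔-disjunction of

- x, for individual variables x ∈ X;
- G_d({U⁺,U⁻}), for set variables U ∈ X;
- G_j({u}), for each remaining top slot u, where j is its height.

Lemma 9(ii) gives (R1), and deletion of nodes gives (R2).

For (R3), let P ⊆ P_g refute E_Y. Then P(x) ≠ ∅ for x ∈ Y. By Lemma 9(i), P(U⁺)∪P(U⁻) = D_d for U ∈ Y, and all remaining top slots are full. Choose g′(x) ∈ P(x) and g′(U) = P(U⁺). Then P_{g′} ⊆ P, and g′ extends g because P ⊆ P_g.

Translate x ∈ U by Δ(x,U⁻), and the other atomic formulas as in Section 5 with h = d. Consider

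Sep ∧ Top ∧ σ^∅ → E_∅.

If this fails at depth at most d, restrict the model to a team that supports the antecedent and refutes E_∅. The restricted model is tidy. By Lemma 9(i), the team represents the empty assignment. Lemma 6 gives 𝔇_{m,d} ⊨ σ.

Conversely, if 𝔇_{m,d} ⊨ σ, then the tidy model with all top slots full refutes the formula, by Lemma 6 and (R1). This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

### Two atoms

We adapt Rybakov's method for intuitionistic logic [14], using de Jongh formulas. Let φ be a positive formula in the atoms p₁, …, p_k.

Let L₀ consist of four maximal worlds, carrying the four valuations of two atoms p and q. For each two-element subset {u,v} of L_i, let L_{i+1} contain one world whose immediate successors are u and v, with p and q false at it. Stop at a level i = O(log(k+2)) containing distinct worlds a₀, b₀, …, a_k, b_k. Call this model L.

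For w ∈ L₀, let γ_w be the conjunction of its literals, and put δ_w = ¬γ_w. For w with immediate successors u and v, put

γ_w = δ_u⊗δ_v → γ_u⊗γ_v, δ_w = γ_w → γ_u⊗γ_v.

These formulas have length 2^{O(i)}, which is polynomial in k. Obtain φ′ from φ by substituting δ_{a_r}⊗δ_{b_r} for p_r. If φ is valid then so is φ′, because substituting standard formulas amounts to changing the valuation.

Conversely, let M be a finite countermodel of φ. Form a model on L∪M, with p and q false on M. Place every w ∈ M below a₀ and b₀. For r ≥ 1, place it below a_r and b_r exactly when p_r is false at w. Close the order transitively.

We claim that, for w ∈ L, γ_w is true exactly on ↑w, and δ_w is false exactly at the worlds ≤ w. For w ∈ L₀, this holds because every non-maximal world sees at least two maximal worlds.

Let w have immediate successors u and v. By induction, γ_w is true at x iff every y ≥ x either sees both u and v or lies in ↑{u,v}. This condition holds on ↑w.

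If x ∉ ↑w, choose y ≥ x maximal outside ↑w. Then y ∉ M, because ↑w does not contain both a₀ and b₀. If y saw both u and v, its two immediate successors would be distinct worlds of ↑w on one level, with index at least that of the level of u. They would thus be u and v, giving y = w, which is impossible. So γ_w fails at x. The claim for δ_w follows, since ↑w∖↑{u,v} = {w}.

Hence δ_{a_r}⊗δ_{b_r} is true throughout L, and it agrees with p_r on M. Induction on positive formulas gives t ⊨ φ′ iff t∩M ⊨ φ in M. For implication, use that the subteams of t∩M are exactly the sets s∩M for subteams s of t.

So φ′ is invalid. Since validity of positive formulas is TOWER(poly)-hard, so is validity with two atoms.

### One atom

Standard formulas in one atom form the Rieger–Nishimura lattice [3]. It has width two. In the usual numbering, its operations are computable in polynomial time, and they return either ⊤ or an element whose index exceeds the larger input index by at most a constant.

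Compute the normal form bottom-up, keeping only the maximal disjuncts. At each stage there are at most two, with indices O(n). The formula is valid iff ⊤ is a final disjunct. This takes polynomial time. ∎
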